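# Hash-Based Signatures for Network Coding Cannot Be Short

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of authenticating the packets of a network that employs linear network coding. A network coding signature lets any relay sign a linear combination of signed packets, and lets anyone verify the result. The known short schemes rest on algebraic assumptions. We show that hash functions cannot replace these assumptions. In the random oracle model, a secure scheme for a file of $k$ packets of $\ell$ bits needs signatures of $\Omega(k\ell/\log q)$ bits, where $q$ is the query complexity of the scheme and $k$ exceeds a constant multiple of $\log q$. Up to the logarithmic factor, nothing is therefore better than attaching the whole signed file to every packet. The bound holds for public keys of any length, for a single random file, and for schemes that support only logarithmically many hops. It also holds when ideal trapdoor permutations are available, which rules out fully black-box constructions from one-way functions, collision-resistant hashing and trapdoor permutations.

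## I. Introduction

Consider a source that splits a file into $k$ packets of $\ell$ bits and sends them through a network whose nodes forward linear combinations of what they receive. One corrupted packet can pollute every packet computed from it, so nodes need a way to check packets as they arrive. Ordinary signatures do not suffice, because the source never sees the combinations formed inside the network. What is needed is a signature that relays can combine along with the data. In this paper, we ask whether short signatures of this kind can be built from hash functions alone.

Homomorphic signatures were studied by Johnson *et al.* in [1], and Krohn *et al.* used homomorphic hashing to verify coded content in [2]. Boneh, Freeman, Katz and Waters formalized network coding signatures in [3], and gave a pairing-based scheme whose signature is one group element. Later schemes use RSA [4] or lattices [5]. General homomorphic signatures were obtained from batch arguments in [6], again under number-theoretic or lattice assumptions. With symmetric primitives, Agrawal and Boneh constructed short homomorphic authentication codes [7], but verifying these requires a secret key.

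A related line of work replaces homomorphic commitments by Merkle trees and spot checks of encoded vectors [8]. It shows that linear relations can be certified with hash functions only, and so suggests that a hash-based scheme might exist.

Less is known about lower bounds. The bound in [3] concerns a restricted class of schemes in which one fixed signature covers the whole subspace. Barak and Mahmoody [9] limited the security of random oracle signatures in terms of their query complexity, but their attack takes exponentially many queries. Hall-Andersen and Nielsen [10] ruled out incrementally verifiable computation in the random oracle model for proof systems that are zero-knowledge. To our knowledge, no earlier result excludes a hash-based network coding signature whose length is independent of the file size.

We show that no such scheme exists. If the algorithms of a scheme make $q$ oracle queries, and its signatures are shorter than $k\ell/(C\log q)-2\ell$ bits for an absolute constant $C$, then a forger with $q^{O(1)}$ queries succeeds with constant probability. We assume nothing about the structure of the scheme.

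The forger adds up many random packets along a binary tree. It replaces one leaf by a packet of a different file, signed in a simulated history. This works if the final verifier never queries a point at which the simulated oracle differs from the real one. The difficulty is that these queries may depend on every leaf, including the false one. Our main lemma shows that the relevant queries can nevertheless be reproduced from only $O(\log q)$ other packets. If signatures are short, so few packets cannot determine the file, and a different file consistent with them exists.

Three ingredients come from earlier work. Learning the likely queries and then sampling a consistent history is the method of Impagliazzo and Rudich [11] and of [9]. The observation that a verifier with few queries must overlook most steps of a long computation is used in [10]. Our last step is an equivocation count of the kind used for wiretap channels [12] and wiretap networks [13], with signatures counted as additional observed symbols.

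The rest of the paper is arranged as follows. Section II defines the model. Section III proves the lemma on random merge trees. Section IV describes the forger and derives the bound on the signature length. Section V extends it to trapdoor permutations. Section VI relates the result to other schemes, and Section VII lists open problems.

## II. Network Coding Signatures

Let $\mathbb F$ be a field with $p$ elements. A *file* is a matrix $M\in\mathbb F^{k\times n}$, and we write $\ell=n\log p$, with logarithms to base 2. A *packet* is a triple $x=(c,y,\sigma)$ consisting of a coding vector $c\in\mathbb F^k$, a payload $y\in\mathbb F^n$ and a signature $\sigma\in\{0,1\}^s$. It is *genuine* if $y=cM$.

The oracle $H$ is a uniformly random function between two finite sets, and its arguments are called *points*. A scheme consists of four algorithms with access to $H$.

1. $\mathsf{Gen}$ outputs keys $(pk,sk)$. The public key may have any length, and includes the file identifier if there is one.
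2. $\mathsf{Sign}(sk,M)$ outputs the $k$ source packets $(e_i,e_iM,\sigma_i)$, where $e_i$ is the $i$-th unit vector.
3. $\mathsf{Comb}$ takes $pk$, a list of packets and a list of coefficients. It outputs a packet whose coding vector and payload are the prescribed linear combinations.
4. $\mathsf{Ver}(pk,x)$ accepts or rejects.

The first three algorithms may use finitely many random coins, and $\mathsf{Ver}$ is deterministic. We assume that $\mathsf{Gen}$ and $\mathsf{Sign}$ together make at most $q$ queries, as does each call of $\mathsf{Comb}$ or $\mathsf{Ver}$. As usual for black-box lower bounds, only queries are counted.

We need correctness only for the following networks. A *tree of height* $0$ draws $c$ uniformly from $\mathbb F^k$ and combines the source packets with coefficients $c$. To *merge* two packets is to combine them with coefficients $(1,1)$. A tree of height $d+1$ merges the roots of two independent trees of height $d$. Let $\eta_L$ be the probability that $\mathsf{Ver}$ rejects the root of a tree of height $L$, when $M$ is uniform. Under the definition in [3], $\eta_L=0$.

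A *forger* receives $pk$ and the source packets of one uniformly random file. It *wins* if it outputs an accepted packet that is not genuine. Such a packet lies outside the row space of $[\,I\mid M\,]$, so it is also a forgery in the sense of [3].

**Example 1 (Attaching the file).** Let every $\sigma$ consist of $M$ and an ordinary hash-based signature on $M$. Relays copy $\sigma$. The verifier checks the ordinary signature and the equation $y=cM$. This scheme is secure, and $s=k\ell+\mathrm{poly}(\lambda)$ for security parameter $\lambda$.

## III. Random Merge Trees

In this section, we study merging as an abstract operation. Let $X$ be a finite set, let $\mu_0$ be a distribution on $X$, and let $\varphi(a,a';r)\in X$ be any function of $a,a'\in X$ and random coins $r$. Let $\mu_{d+1}$ be the law of $\varphi(a,a';r)$ when $a$ and $a'$ are independent with law $\mu_d$.

Fix the constants $R=2^{16}$ and $S=2^{26}$. At each level $d\ge0$, draw the following independently:

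- a uniform side $b_d\in\{\text{left},\text{right}\}$ and coins $r_d$;
- elements $u_{d,1},\dots,u_{d,R}$ and $v_{d,1},\dots,v_{d,S}$, each with law $\mu_d$.

Put
$$
\psi_{d,i}(x)=\begin{cases}\varphi(x,u_{d,i};r_d)&\text{if } b_d=\text{left},\\ \varphi(u_{d,i},x;r_d)&\text{if } b_d=\text{right}.\end{cases}
$$
Draw $x_0$ independently with law $\mu_0$, and let $x_{d+1}=\psi_{d,1}(x_d)$. Thus $x_0,x_1,\dots$ is the path from a random leaf of a tree toward its root. Finally, let $D_0=\emptyset$ and
$$
D_{d+1}=\bigl\{\psi_{d,i}(x):\ 1\le i\le R,\ \ x\in D_d\cup\{v_{d,1},\dots,v_{d,S}\}\bigr\}.
$$
The set $D_d$ has at most $2SR^d$ elements. It is computed from $O(d)$ samples and without $x_0$. Even so, it tends to meet any fixed set that contains $x_d$.

**Example 2 (Two extremes).** Suppose that $\varphi$ returns one of its inputs at random. Then $x_d$ almost certainly comes from a sibling on the path, and so it belongs to $D_d$. Suppose instead that $\varphi$ is addition in a group and $\mu_0$ is uniform. Then $x_d$ always depends on $x_0$, but $D_d$ contains exponentially many sums and is likely to meet every set that is not too small.

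The next lemma covers these cases and all others.

**Lemma 1.** *For every $d\ge0$ and every fixed $T\subseteq X$,*
$$
\Pr[x_d\in T,\ D_d\cap T=\emptyset]\le 2^{-d/2}\,\mu_d(T)^{3/4}.
$$

*Proof.* We use induction on $d$. The case $d=0$ is clear. Assume the claim for $d$, and write $\mu=\mu_d$ and $\rho=2^{-d/2}$. The draws at level $d$ are independent of $(x_d,D_d)$. Hence, for any random set $A$ determined by these draws, the hypothesis and Jensen's inequality give
$$
\Pr[x_d\in A,\ D_d\cap A=\emptyset]\le\rho\,\bigl(\mathbb E\,\mu(A)\bigr)^{3/4}.\tag{1}
$$

Fix $T$ and condition on $r_d$. Let $E=\{(a,a'):\varphi(a,a';r_d)\in T\}$ and $\delta=(\mu\times\mu)(E)$. Put $\beta=2^{-24}$. Call a left input $a$ *heavy* if $\mu\{a':(a,a')\in E\}\ge\beta$, and *light* otherwise. Classify right inputs in the same way. Let $\delta_1$ be the measure of the pairs in $E$ with a heavy left input and a light right input. Let $\delta_2$ be the measure of those with a light left input and a heavy right input. Then $\delta_1+\delta_2\le\delta$.

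Suppose that $b_d=\text{left}$. Let $E_i=\{a:(a,u_{d,i})\in E\}$, so that $\mathbb E\,\mu(E_i)=\delta$. If $x_{d+1}\in T$ and $D_{d+1}\cap T=\emptyset$, then $x_d\in E_1$, and no $E_i$ contains an element of $D_d$ or any $v_{d,j}$. At least one of four cases then occurs.

1. *The input $u_{d,1}$ is heavy.* Given $u_{d,1}$, the $v_{d,j}$ all miss $E_1$ with probability at most $(1-\beta)^S\le e^{-4}$, independently of $(x_d,D_d)$. By (1), this case contributes at most $e^{-4}\rho\,\delta^{3/4}$.

2. *The input $x_d$ is light and lies in some $E_i$ with $i\ge2$.* The light elements of $E_1\cap(E_2\cup\dots\cup E_R)$ have expected measure at most $R\beta\delta=2^{-8}\delta$. By (1), this case contributes at most $2^{-6}\rho\,\delta^{3/4}$.

3. *The input $x_d$ lies in no $E_i$ with $i\ge2$.* Let $A=E_1\cup\dots\cup E_R$. Consider, for each $i$, the event that $x_d$ lies in $E_i$ only and $D_d\cap A=\emptyset$. These $R$ events are disjoint and equally likely. By (1), each has probability at most $\rho(R\delta)^{3/4}/R=2^{-4}\rho\,\delta^{3/4}$.

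4. *The input $x_d$ is heavy and $u_{d,1}$ is light.* Apply (1) to the set of heavy elements of $E_1$ when $u_{d,1}$ is light, and to the empty set otherwise. This case contributes at most $\rho\,\delta_1^{3/4}$.

For $b_d=\text{right}$, the same bounds hold with $\delta_2$ in place of $\delta_1$. By concavity, $(\delta_1^{3/4}+\delta_2^{3/4})/2\le(\delta/2)^{3/4}$. Averaging over the side, we obtain the bound
$$
\bigl(e^{-4}+2^{-6}+2^{-4}+2^{-3/4}\bigr)\rho\,\delta^{3/4}\le 2^{-1/2}\rho\,\delta^{3/4}.
$$
The mean of $\delta$ over $r_d$ is $\mu_{d+1}(T)$, so Jensen's inequality completes the induction. ∎

## IV. Signature Length

We now return to signatures. Fix an integer $g\ge1$, and let $h=2g$ and $L=3g$. All implied constants are absolute.

### A. The Honest Experiment

Consider the following experiment.

1. Draw $H$ and a uniform file $M$, and run $\mathsf{Gen}$ and $\mathsf{Sign}$. Given the outcome, we are in the setting of Section III: $X$ is the set of packets, $\varphi$ is merging, and $\mu_d$ is the law of the root of a tree of height $d$.
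2. For $d<h$, draw $b_d$, $r_d$, all $u_{d,i}$ and all $v_{d,j}$. For $h\le d<L$, draw only $b_d$, $r_d$ and $u_{d,1}$. Each of these *helper packets* is the root of its own tree of height $d$. Their number is $m=O(g)$.
3. Draw $x_0$ from a tree of height $0$, and compute $x_1,\dots,x_h$.
4. Compute $x_L=\Psi(x_h)$, where $\Psi=\psi_{L-1,1}\circ\dots\circ\psi_{h,1}$, and run $\mathsf{Ver}(pk,x_L)$.

The *history* $W$ consists of $M$ and of the coins and query–answer pairs of steps 1–3. Let $\mathcal O$ be the set of points queried in these steps. Its size is at most some fixed $N_0=q\,2^{O(g)}$.

The trees of $x_0$ and of the packets $u_{d,1}$, together with the $L$ merges on the path, form the *main tree*. It is distributed as a tree of height $L$. The sides $b_d$ give the address of a uniformly random leaf, which is independent of this tree. In particular, step 4 rejects with probability $\eta_L$.

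For a packet $x$, let $V(x)$ be the set of points that $\mathsf{Ver}$ queries on input $(pk,\Psi(x))$.

**Lemma 2.** *Except with probability $O(q2^{-g/4})$,*
$$
V(x_h)\cap\mathcal O\ \subseteq\ \bigcup_{x\in D_h}V(x).
$$

*Proof.* Let $\mathcal O_1$ be the set of points queried in step 1 or in the trees of the packets $u_{d,1}$ with $d\ge h$. Then $|\mathcal O_1|\le2^{L+1}q$. We treat three kinds of points.

*Points of $\mathcal O_1$.* Condition on step 1 and on all draws at levels $d\ge h$, including the trees. This fixes $\mathcal O_1$ and the function $V$. For a point $z$, let $T_z=\{x:z\in V(x)\}$. We have $\sum_z\mu_h(T_z)\le q$. By Lemma 1 and Hölder's inequality, the probability that some $z\in\mathcal O_1$ violates the inclusion is at most
$$
2^{-h/2}\sum_{z\in\mathcal O_1}\mu_h(T_z)^{3/4}\le2^{-g}\,q^{3/4}\,(2^{3g+1}q)^{1/4}\le 2q\,2^{-g/4}.
$$

*Other points of the main tree.* The main tree has $2^g$ subtrees of height $h$. The one with root $x_h$, which we call marked, is uniform among them. All queries of the other subtrees belong to $\mathcal O_1$. So a point outside $\mathcal O_1$ that is queried in the marked subtree is queried in no other subtree.

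The queries of the final verifier are determined by step 1 and the main tree, and do not depend on the mark. Each of these at most $q$ points is exclusive to at most one subtree. The probability that one of them is exclusive to the marked subtree is thus at most $q2^{-g}$.

*Points of the remaining helper trees.* Condition on step 1, and let $\pi(z)$ be the probability that a tree of height $h$ queries $z$. At most $2^{h+1}q\,2^{g/2}$ points have $\pi(z)\ge2^{-g/2}$. The $2^g-1$ unmarked subtrees are independent. Hence all of these points lie in $\mathcal O_1$, except with probability
$$
2^{h+1}q\,2^{g/2}\exp\bigl(-(2^g-1)2^{-g/2}\bigr)=O(q2^{-g/4}).
$$
The remaining helper trees have height less than $h$, so each queries $z$ with probability at most $\pi(z)$. They are also independent of $V(x_h)$. The probability that one of them queries a point of $V(x_h)$ with $\pi(z)<2^{-g/2}$ is therefore at most $mq2^{-g/2}=O(q2^{-g/4})$. ∎

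### B. The Forger

Let $\gamma=2^{-2g}$. All conditional probabilities below refer to the honest experiment.

- **F1.** Perform step 2 of the experiment. Let $Y$ consist of $pk$, all $b_d$ and $r_d$, and the helper packets. Steps F2–F5 use only $Y$ and the oracle.
- **F2.** Compute $D_h$, and run $\mathsf{Ver}(pk,\Psi(x))$ for every $x\in D_h$. Record all query–answer pairs in a list $P$.
- **F3.** While some point $z$ not in $P$ has $\Pr[z\in\mathcal O\mid Y,P]\ge\gamma$, query the first such point and add it to $P$. Give up if this takes more than $2^{3g}N_0$ queries.
- **F4.** Sample a history $W'$ from the conditional law of $W$ given $(Y,P)$. Denote its components by $M'$, $\mathcal O'$, $x_h'$, and so on.
- **F5.** Output $\Psi(x_h')$. In this computation, answer a query from $W'$ or $P$ when possible, and from $H$ otherwise.

We write $\mathcal P$ for the set of points in the final list $P$. By F2, it contains $V(x)$ for every $x\in D_h$.

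Each query in F3 is a new point that lies in $\mathcal O$ with conditional probability at least $\gamma$. The expected number of these queries is thus at most $N_0/\gamma$, and the forger gives up with probability at most $2^{-g}$. In total, it makes $q\,2^{O(g)}$ queries.

For the analysis, we also carry out step 3 of the honest experiment, which does not affect the forger. Then $W$ and $W'$ are independent and identically distributed given $(Y,P)$.

**Lemma 3.** *The forger outputs an accepted packet with probability at least $1-\eta_L-O(q2^{-g/4})$.*

*Proof.* Given $(W,P)$, the oracle $H$ is uniform outside $\mathcal O\cup\mathcal P$. Define a second oracle $H'$ as follows. It agrees with $W'$ and $P$ on $\mathcal O'\cup\mathcal P$. It takes fresh uniform values on the remaining points of $\mathcal O$. It agrees with $H$ everywhere else.

Given $(W,P,W')$, the oracle $H'$ is uniform outside $\mathcal O'\cup\mathcal P$. Therefore:

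1. $(W',P,H')$ has the same law as $(W,P,H)$;
2. $(W',H')$ is independent of $W$ given $(Y,P)$.

Consider the *ideal run*, in which step 4 is performed on $x_h'$ with the oracle $H'$. By the first property and Lemma 2, except with probability $\eta_L+O(q2^{-g/4})$, its verifier accepts and queries no point of $\mathcal O'\setminus\mathcal P$.

The ideal run queries at most $(g+1)q$ points. By the second property and the stopping rule of F3, it avoids $\mathcal O\setminus\mathcal P$ except with probability $(g+1)q\gamma+2^{-g}$. The last term accounts for giving up.

Suppose that none of these exceptions occurs. Every query in F5 then receives the same answer as in the ideal run, so the forger outputs the same packet. Every query of the verifier lies in $\mathcal P$ or outside $\mathcal O\cup\mathcal O'$, and there $H=H'$. Hence the real verifier accepts. ∎

### C. Equivocation About the File

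It remains to show that the output is not genuine.

**Lemma 4.** *The forger outputs a genuine packet with probability at most $1/p+2^{m(s+\ell)-k\ell}$.*

*Proof.* Let $c$ and $c'$ be the coding vectors of $x_0$ and $x_0'$. The two histories have the same helper packets, and these are genuine for $M$. Let $w$ be the sum of the coding vectors of the packets $u_{d,1}$. The output has coding vector $c'+w$ and payload $c'M'+wM$. It is therefore genuine exactly when $c'(M'-M)=0$.

Let $Z$ consist of $H$, $pk$, all $b_d$ and $r_d$, the coding vectors of the helper packets, and the coins used in F4. Then $Z$ is independent of $M$. The file $M'$ is a function of $Z$ and of the payloads and signatures of the $m$ helper packets. For fixed $Z$, it thus ranges over at most $2^{m(s+\ell)}$ values, while $M$ is uniform over $2^{k\ell}$ values. Hence
$$
\Pr[M'=M]\le2^{m(s+\ell)-k\ell}.
$$

The vector $c$ is uniform and independent of $(H,M,Y)$, and $P$ is a function of $(H,Y)$. So $c$ is independent of $(M,Y,P)$. It follows that $c'$ is uniform and independent of $(M',M)$. When $M'\ne M$, the equation $c'(M'-M)=0$ holds with probability at most $1/p$. ∎

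Together, Lemmas 3 and 4 establish our main result.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every network coding signature scheme in the random oracle model and every integer $g\ge1$, there is a forger that makes at most $(q2^g)^C$ queries and wins with probability at least*
$$
1-\frac1p-\eta_{3g}-Cq\,2^{-g/4}-2^{\,Cg(s+\ell)-k\ell}.
$$

We may assume that $C\ge3$. Taking $g$ logarithmic in $q$ gives the bound on the signature length.

**Corollary 1.** *Let $q\ge2$ and $g=\lceil4\log(20Cq)\rceil$, and suppose that $\eta_{3g}\le1/20$. If*
$$
s\le\Bigl(\frac{k}{Cg}-2\Bigr)\ell,
$$
*then a forger with $q^{O(1)}$ queries wins with probability at least $1/4$.*

*Proof.* We have $Cg(s+\ell)-k\ell\le-Cg\ell\le-3$. The probability in Theorem 1 is thus at least $1-\frac12-\frac1{20}-\frac1{20}-\frac18>\frac14$. ∎

For $k\ge4Cg$, every secure scheme therefore has $s=\Omega(k\ell/\log q)$. Example 1 matches this up to the factor $\log q$ and the length of one ordinary signature.

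## V. Trapdoor Permutations

In this section, we give the scheme public-key primitives as well. The oracle $\Gamma$ consists of $H$ and, for each length $\kappa$, three further functions.

- $K$ is a random permutation of $\{0,1\}^\kappa$. It maps a trapdoor $\tau$ to an index $a=K(\tau)$.
- For each index $a$, the map $\Pi(a,\cdot)$ is an independent random permutation of $\{0,1\}^\kappa$.
- $\mathrm{Inv}(\tau,w')$ returns the $w$ for which $\Pi(K(\tau),w)=w'$.

**Theorem 2.** *Theorem 1 and Corollary 1 also hold relative to $\Gamma$, with a larger constant $C$.*

*Proof.* At the cost of tripling $q$, we assume that every query $\mathrm{Inv}(\tau,w')$ is preceded by the query $K(\tau)$. We also assume that it is followed by the query $\Pi(K(\tau),w)$ at its answer $w$. The *points* are now the arguments of $H$, $K$ and $\Pi$. An *entry* is a point together with its value.

*Lazy sampling.* The forger first reads the full tables of $K$ and $\Pi$ at all lengths up to a threshold $\kappa_0$. We condition on these tables and disregard queries to them. Let $N=q\,2^{O(g)}$ bound the number of all other queries in the honest experiment, the attack and the final verification. This bound does not depend on $\kappa_0$. Take $\kappa_0=\lceil2\log N\rceil+g$ and $\Delta=N^22^{-\kappa_0}\le2^{-g}$. Reading the tables costs $(q2^g)^{O(1)}$ queries.

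Define a *lazy oracle* that keeps a table of entries. If the table determines the answer to a query, that answer is returned. Otherwise a uniform answer is returned and the corresponding entry is added. Except with probability $\Delta$, no two entries of one permutation share an input or an output. An experiment with $N$ queries therefore changes by at most $\Delta$ in statistical distance when $\Gamma$ is replaced by the lazy oracle.

We define and analyze the forger in the lazy experiment. The queries are made in this order: steps 1–3, then F2 and F3, then the final merges and verification. There are three changes from Section IV.

*The set $V(x)$.* We add to $V(x)$ every trapdoor $\tau$ that is queried to $K$ while computing $\Psi(x)$ and for which the verifier queries some point $(K(\tau),w)$ of $\Pi$. Since $K$ is injective, $|V(x)|\le2q$. Step F2 still queries all of $V(x)$ for $x\in D_h$.

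The proof of Lemma 2 is valid for each fixed oracle $\Gamma$. In its second part, we use that $V(x_h)$ lies within the verifier's points and the $K$-preimages of their indices. This set has at most $2q$ elements and does not depend on the mark. Hence Lemma 2 holds in the lazy experiment with additional error $\Delta$.

*Step F3.* Call a query *old* if the entries of $W$ and $P$ together determine its answer, but those of $P$ alone do not. The forger now asks any query, including an inversion, that is old with conditional probability at least $\gamma$. Asking an old query adds a new entry of $W$ to $P$. The bound on the length of F3 is therefore unchanged.

*Step F5.* The forger keeps a table, which initially holds the entries of $W'$ and $P$, and answers from it when possible. If an unanswered query is $\mathrm{Inv}(\tau,w')$ with $\tau\in\mathcal O'\setminus\mathcal P$, the forger draws the answer itself and records a *private* entry. It forwards every other unanswered query to the real oracle and records the resulting entry.

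*Acceptance.* Let the ideal run be step 4 on $x_h'$, performed with a lazy oracle whose table starts from $W'$ and $P$. This run has the law of the honest step 4, and it is independent of $W$ given $(Y,P)$. Couple it to the real attack and verification by using the same fresh answers. We discard the event, of probability $O(\Delta)$, that either table has two entries of one permutation with a common input or output.

A forwarded query gets a fresh answer unless the real oracle answers it from an entry of $W$ that is not in $P$. For a query to $H$, $K$ or $\Pi$, this means that the query is old. For a forwarded inversion, the entry for $K(\tau)$ is in $P$ or was itself forwarded, so both tables hold the same index. In the first case, the inversion is old. In the second case, a freshly drawn index has coincided with an index in $W$, and the total probability of this is at most $\Delta$. By independence and F3, the ideal run asks an old query with probability at most $(g+1)q\gamma+2^{-g}$. Outside these events, the forger outputs the packet of the ideal run.

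By Lemma 2, except with probability $O(q2^{-g/4})$, the set $V(x_h')$ of the ideal run avoids $\mathcal O'\setminus\mathcal P$. The ideal verifier then uses no entry of $W'$ outside $P$. It uses no private entry either, since the trapdoor that created such an entry would belong to $V(x_h')$. Each of its queries is thus answered from an entry common to both tables, or is new and is covered by the preceding paragraph. The real verifier therefore receives the same answers, and Lemma 3 follows.

*Equivocation.* The proof of Lemma 4 rests on two facts: the bound on $\Pr[M'=M]$, and the independence of $c$ from $(M,Y,P)$. Both hold relative to $\Gamma$ with the same proofs, since $\Gamma$ is independent of $M$ and $c$. In the lazy experiment, they hold up to statistical distance $O(\Delta)$. Now $(c',M',Y,P)$ has the law of $(c,M,Y,P)$, and $M$ is independent of $W'$ given $(Y,P)$. So $(c',M',M)$ is within $O(\Delta)$ of a law in which $c'$ is uniform and independent of $(M',M)$. Lemma 4 follows with additional error $O(\Delta)$.

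Returning from the lazy oracle to $\Gamma$ costs a further $\Delta$. ∎

A construction is *fully black-box* [14] if it uses the underlying primitive only as an oracle, and its security reduction uses the primitive and the forger only as oracles.

**Corollary 2.** *Let $k$ and $\ell$ be polynomially bounded in the security parameter $\lambda$, with $k=\omega(\log\lambda)$. There is no fully black-box construction, from any combination of one-way functions, collision-resistant hash functions and trapdoor permutations, of a network coding signature that is correct on all networks of polynomial size and has $s=o(k\ell/\log\lambda)$.*

*Proof.* Implement the primitives with $\Gamma$. We use the standard fact that, with probability one over $\Gamma$, these implementations are secure against every oracle machine that makes polynomially many queries [11], [15].

We have $q=\mathrm{poly}(\lambda)$. By Theorem 2, a forger with polynomially many queries wins with probability at least $1/4$ for all large $\lambda$. For each such $\lambda$, it wins with probability at least $1/8$ on a set of oracles of measure at least $1/7$. By the reverse Fatou lemma, a set of oracles of measure at least $1/7$ has this property for infinitely many $\lambda$. On these oracles, the reduction combined with the forger breaks one of the primitives with polynomially many queries. This is a contradiction. ∎

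## VI. Connections with Other Schemes

### A. Homomorphic Hashing

In the approach of [2], the source signs short digests of its packets, and any combination can be checked against these digests. This is a scheme in the sense of Section II in which relays copy the signature. Corollary 2 therefore applies to homomorphic hashing. Since our relays may compute arbitrary new signatures, it also applies when each packet carries a proof that is updated at every hop.

### B. Spot Checks

Spot checks of Merkle commitments, as in [8], certify one linear combination at a time. A relay could append such a check for each operation, but the verifier's work would then grow with the number of operations. Corollary 1 uses trees with $O(q^{12})$ leaves and $O(\log q)$ levels. It shows that no method of compressing these checks gives short signatures that remain correct on trees of this size. It does not restrict schemes whose verifier is given the whole computation and may make queries in proportion to its size.

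### C. Homomorphic Authentication Codes

The codes of [7] have short tags, support any number of hops, and need only pseudorandom functions. Our attack does not apply to them, because step F2 runs the verifier. The lower bound is thus a consequence of public verification.

## VII. Conclusion

We studied the length of network coding signatures built from generic primitives. Relative to a random oracle, and even with ideal trapdoor permutations, each signature must be as long as the file up to a logarithmic factor. The proof rests on a property of arbitrary merge operations, namely that the events at the root of a random tree can be reproduced from logarithmically many samples without one of the leaves.

Several questions remain. We do not know whether the factor $\log q$ can be removed, or what happens when the file has only $O(\log q)$ packets. The constants in Lemma 1 are large, so the bound is asymptotic, and a sharper lemma would be needed for practical parameters. It would also be interesting to treat schemes that query the oracle in superposition.
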